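# A short proof that a cocomplete abelian category need not be complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the category of abelian groups $A$ equipped with a grading of $A\otimes\mathbb Q$ by ordinals. It is a locally small AB5 abelian category in which countably many copies of $\mathbb Q/\mathbb Z$ have no product. This gives a short, elementary proof of a theorem of Rickard. Unlike his example, this one is well-powered and has enough injectives.

## 1. Introduction

An abelian category is *AB5* if it has all small colimits and small filtered colimits are exact. An AB5 category with a generator is complete [KS, Prop. 8.3.27]. Virili [V] asked whether there is any cocomplete abelian category that is not complete, and Rickard constructed one.

**Theorem** (Rickard [R, Theorem 2.4 and its proof]). *There is a locally small AB5 abelian category that is not complete. More precisely, it has an object of which countably infinitely many copies have no product.*

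**The known proof.** Rickard fixes a tower of fields $k_\alpha$, indexed by all ordinals, in which every extension has infinite degree. His objects are ordinal-indexed direct systems of $k_\alpha$-vector spaces $V_\alpha$ that are *grounded*: for some $\alpha$, the image of $V_\alpha$ spans every later $V_\beta$. He shows that a certain product, if it existed, could not be grounded.

Chirvasitu [C, Example 1.7] pointed out a gap in the argument that kernels are grounded, and addressed it with a transfinite chain condition on subobjects [C, Lemmas 1.3 and 1.8]. He also showed that Rickard's category is not well-powered and does not have enough injectives [C, Remark 1.1 and Theorem 1.9]. The further incomplete examples in [C] are built from Rickard's. The argument of [R], with this repair, is the simplest earlier proof that I know.

**What is new.** We prove the theorem with a different category, whose objects are single abelian groups with one piece of extra structure. The proof needs no tower of fields, transition maps, groundedness condition, chain condition, or ambient category with proper classes of morphisms. Local smallness is immediate, and kernels and colimits are those of abelian groups. The product fails to exist because no nonzero integer is divisible by every power of $2$.

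Section 2 is the entire proof. Section 3, which is not needed for the theorem, shows that the example is well-powered, has an injective cogenerator and enough injectives, and has a variant that is linear over any given field. To my knowledge the example is new, as is the existence of an incomplete AB5 category that is well-powered or has enough injectives.

**Borrowed ideas.** From [R] we keep two ideas: exploiting the failure of extension of scalars to commute with products, and testing a supposed product against a proper class of objects. Equipping abelian groups with class-indexed data that vanish outside a set goes back to Freyd [F, Exercise 6A], whose category is, however, complete (see [C, Remark 1.10]).

## 2. The proof

For an abelian group $A$, write $A_{\mathbb Q}=A\otimes_{\mathbb Z}\mathbb Q$. Recall that $A\mapsto A_{\mathbb Q}$ is exact and preserves direct sums, and that $a\otimes1=0$ if and only if $a$ is a torsion element.

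A *grading* of a rational vector space $V$ is a decomposition $V=\bigoplus_{\alpha\in S}V_\alpha$ into subspaces, where $S$ is a set of ordinals. We put $V_\alpha=0$ for $\alpha\notin S$. A linear map $V\to W$ is *graded* if it sends $V_\alpha$ into $W_\alpha$ for every ordinal $\alpha$.

**Definition.** An object of $\mathcal A$ is an abelian group $A$ together with a grading
$$A_{\mathbb Q}=\bigoplus_\alpha A_\alpha .$$
A morphism $f\colon A\to B$ is a group homomorphism such that $f_{\mathbb Q}$ is graded.

Only $A_{\mathbb Q}$ is graded, not $A$ itself.

### Step 1. $\mathcal A$ is locally small, abelian and AB5.

The morphisms $A\to B$ form a subgroup of $\operatorname{Hom}_{\mathbb Z}(A,B)$, so $\mathcal A$ is locally small and preadditive.

Given a morphism $f\colon A\to B$ and a set-indexed family of objects $A^i$, form the groups $\ker f$, $\operatorname{coker}f$ and $\bigoplus_iA^i$. Since $-\otimes\mathbb Q$ commutes with these constructions, they become objects of $\mathcal A$, with respective components
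$$\ker(A_\alpha\to B_\alpha),\qquad \operatorname{coker}(A_\alpha\to B_\alpha),\qquad \bigoplus_iA^i_\alpha .$$
In each case only a set of ordinals contributes. A homomorphism into the first, or out of the second or third, is a morphism exactly when its composites with the canonical maps are morphisms. So these objects are the kernel, cokernel and coproduct in $\mathcal A$. Thus $\mathcal A$ is additive and has kernels and all small colimits, computed on underlying groups.

In particular, the canonical morphism $\operatorname{coim}f\to\operatorname{im}f$ is bijective. A bijective morphism is an isomorphism, because the inverse of a bijective graded map is graded. Hence $\mathcal A$ is abelian, and a sequence in $\mathcal A$ is exact if and only if it is exact on underlying groups. Filtered colimits of abelian groups are exact, so $\mathcal A$ is AB5.

### Step 2. Countably many copies of $\mathbb Q/\mathbb Z$ have no product in $\mathcal A$.

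Since $(\mathbb Q/\mathbb Z)_{\mathbb Q}=0$, the group $\mathbb Q/\mathbb Z$ is an object, and every homomorphism from an object to it is a morphism. Suppose that $(p_n\colon P\to\mathbb Q/\mathbb Z)_{n\ge1}$ is a product.

The ordinals do not form a set, so $P_\alpha=0$ for some $\alpha$. Make $\mathbb Z$ an object by placing all of $\mathbb Z_{\mathbb Q}=\mathbb Q$ in degree $\alpha$. The universal property gives a morphism $f\colon\mathbb Z\to P$ such that $x=f(1)$ satisfies
$$p_n(x)=2^{-n}+\mathbb Z\qquad\text{for all }n\ge 1 .$$
As $f_{\mathbb Q}$ is graded, $x\otimes1\in P_\alpha=0$. So $mx=0$ for some integer $m\neq0$. Applying $p_n$ shows that $2^n$ divides $m$ for every $n$, a contradiction. $\blacksquare$

## 3. Complements

**Relation to torsion groups.** As Rickard notes, a common wrong answer to Virili's question is the category of torsion abelian groups. That category does have products, obtained by discarding the elements of infinite order from the cartesian product. In $\mathcal A$, the element $(2^{-n})_n$ of $(\mathbb Q/\mathbb Z)^{\mathbb N}$ cannot be discarded. A product would need a lift of it in every ordinal degree, and no set is that large.

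**Proposition.** *The category $\mathcal A$ is well-powered, has $\mathbb Q/\mathbb Z$ as an injective cogenerator, and has enough injectives.*

*Proof.* By Step 1, a monomorphism $B\to A$ identifies $B$ with a subgroup of $A$. The grading is then forced: $B_\alpha=B_{\mathbb Q}\cap A_\alpha$. So subobjects are determined by their underlying subgroups, and $\mathcal A$ is well-powered.

Any torsion group $D$ is an object, and $\mathcal A(A,D)=\operatorname{Hom}_{\mathbb Z}(A,D)$. This functor of $A$ is exact when $D$ is divisible, and is also faithful when $D=\mathbb Q/\mathbb Z$. So divisible torsion groups are injective in $\mathcal A$, and $\mathbb Q/\mathbb Z$ is an injective cogenerator.

Any graded rational vector space $V$ is an object, since $V_{\mathbb Q}=V$. It is injective, because $\mathcal A(A,V)=\prod_\alpha\operatorname{Hom}_{\mathbb Q}(A_\alpha,V_\alpha)$ is exact in $A$.

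Given an object $A$, embed its torsion subgroup in a divisible torsion group $D$, and extend the embedding to a homomorphism $g\colon A\to D$. Then $a\mapsto(a\otimes1,\,g(a))$ is a monomorphism from $A$ to the injective object $A_{\mathbb Q}\oplus D$. $\blacksquare$

Thus, in the theorem that an AB5 category with a generator is complete, the generator cannot be replaced by these three familiar consequences of its existence, even taken together.

**A version over any field.** Rickard's category is linear over the first field of his tower. To obtain an example that is linear over a given field $k$, replace abelian groups by $k[t]$-modules, and replace $\mathbb Z$, $\mathbb Q$ and $2$ by $k[t]$, $k(t)$ and $t$. Section 2 and the Proposition carry over word for word. Step 2 then ends with the fact that no nonzero polynomial is divisible by every power of $t$.
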